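# The derived moduli of perverse sheaves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haine, Porta and Teyssier proved that constructible complexes on a compact subanalytic space or a real algebraic variety form a locally geometric derived stack, and that perverse sheaves form an open 1-Artin substack. We give a short proof. After triangulating, both stacks are cut out of a stack of finite diagrams of perfect complexes by finitely many Tor-amplitude conditions. The proof uses neither exit paths nor the representability theorem for moduli of objects. A final section treats the abstract form of the theorem.

## 1. Introduction

### The theorems

Fix a simplicial commutative ring $k$, and let $A,B$ denote simplicial commutative $k$-algebras. Gradings are homological, all functors are derived, and $\operatorname{Hom}$ is the mapping complex. A *sheaf* is a hypercomplete sheaf with values in the derived ∞-category $\mathrm{Mod}_A$. We write $\underline M$ for a constant sheaf. A derived stack is *algebraic* if it is locally geometric and locally of finite presentation over $k$.

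A *stratification* is a continuous map $X\to P$ to a finite poset whose open sets are the upward closed sets. Its strata are $i_p\colon X_p\to X$. A sheaf $F$ is *$P$-constructible* if each $i_p^*F$ is locally constant. Let $\mathbf{Cons}_P(X)(A)$ be the ∞-groupoid of $P$-constructible sheaves of $A$-modules with perfect stalks.

Let $\mathfrak p\colon P\to\mathbb Z$ be any function. A sheaf $F$ is *$\mathfrak p$-perverse* if, for every $p$, the sheaf $i_p^*F$ lies in degrees $\ge\mathfrak p(p)$ and $i_p^!F$ lies in degrees $\le\mathfrak p(p)$. It is a *flat family* of perverse sheaves if $M\otimes_AF$ is perverse for every discrete $A$-module $M$. These are the definitions of [HPT].

We consider two kinds of stratified spaces:

- a compact subanalytic subset of a real analytic manifold, with subanalytic strata;
- the real points of a variety over $\mathbb R$, with Zariski locally closed strata.

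**Theorem A** ([HPT, Theorem 3]). *Let $(X,P)$ be of either kind. Then $\mathbf{Cons}_P(X)$ is algebraic, and its tangent complex at $F$ is $\operatorname{Hom}(F,F)[1]$. For every $\mathfrak p\colon P\to\mathbb Z$, the flat families of $\mathfrak p$-perverse sheaves form an open substack ${}^{\mathfrak p}\mathbf{Perv}_P(X)$, which is 1-Artin.*

When the stratification varies, perversity is defined by the usual support and cosupport conditions (cf. [KS, §10.2]). Let $m\colon\mathbb N\to\mathbb Z$ be such that $m(d)$ and $d-m(d)$ are nondecreasing. The middle perversities are $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. For a constructible sheaf $F$ put
$$\Sigma_n=\{x:\pi_n(x^*F)\neq0\},\qquad \Sigma^!_n=\{x:\pi_n(x^!F)\ne0\}.$$
Then $F$ is *$m$-perverse* if
$$n\ge m(\dim\Sigma_n),\qquad n\le m(\dim\Sigma_n^!)-\dim\Sigma_n^! \tag{1}$$
whenever the set in question is nonempty.

**Theorem B** ([HPT, Theorem 4] for the middle perversity). *Let $X$ be of either kind. The sheaves with perfect stalks that are constructible for some stratification of that kind form an algebraic stack $\mathbf{Cons}(X)$. The flat families of $m$-perverse sheaves form an open 1-Artin substack.*

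### The known proof

Gelfand, MacPherson and Vilonen [GMV] described middle perverse sheaves on a Whitney stratified complex projective variety by a quiver with relations. This gives an underived moduli stack in that case.

Theorems A and B are due to Haine, Porta and Teyssier. Theirs is the only proof I know of, and the subsequent papers [L, CL, LP] build on it. It rests on four substantial results:

1. the exodromy theorem with coefficients [PT];
2. its extension to non-conical stratifications, with the finiteness theorems for exit-path ∞-categories [HPT2];
3. the representability of moduli of objects in categories of finite type [TV, Theorem 3.6];
4. the theorem that $i^!$ preserves constructibility and perfect stalks and commutes with change of coefficients [PT, §§6.7–6.9].

The authors locate the whole difficulty of their flatness criterion in the fourth.

### What is new

The new contribution is a proof of Theorems A and B that uses none of these four results.

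Write $X$ as a finite union of open simplices, each contained in a stratum, and let $S$ be their face poset. For a diagram $F\colon S\to\mathrm{Perf}_A$ put
$$F^!(\sigma)=\operatorname{fib}\Big(F(\sigma)\to\lim_{\tau>\sigma}F(\tau)\Big).$$
Write $\mathfrak p(\sigma)$ for the perversity of the stratum containing $\sigma$. We show that $\mathbf{Cons}_P(X)$ is the stack of diagrams satisfying (C), and that ${}^{\mathfrak p}\mathbf{Perv}_P(X)$ is the stack of diagrams satisfying (C) and (P).

> **(C)** The map $F(\sigma)\to F(\tau)$ is invertible whenever $\sigma\le\tau$ lie in the same stratum.
>
> **(P)** For every $\sigma$, the module $F(\sigma)$ has Tor-amplitude $\ge\mathfrak p(\sigma)$ and $F^!(\sigma)$ has Tor-amplitude $\le\mathfrak p(\sigma)$.

Both conditions are open. The comparison with sheaves, including everything we need about $i^!$, comes from one observation: a simplex meets a ball in a convex set. The union of simplices need not be closed, so noncompact varieties are covered by the same argument.

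Several of the ideas are old. Sheaves on a triangulation are classically described by diagrams [KS, §8.1], and testing such a description on pushforwards from strata is standard (see [LS]). Cellular descriptions of perverse sheaves go back to MacPherson (see [V]). Diagrams with some arrows inverted are used to study moduli of sheaves in [STZ]. Expressing flatness through the Tor-amplitude of the stalks of $i^*F$ and $i^!F$ is an idea of [HPT].

## 2. Standard facts

We use the formalism of gluing sheaves [BBD, §1.4], and the fact that sheaves on a finite poset are the same as diagrams on it. The only other inputs are the following.

**(F1) The case of a point.** The stack $\mathbf{Perf}$ of perfect complexes is algebraic and satisfies flat hyperdescent. For a perfect $A$-module $E$, the linear stack
$$\mathbb V(E)\colon B\mapsto\operatorname{Map}_A(E^\vee,B)$$
is geometric and locally of finite presentation over $A$. See [TV, Proposition 3.7 and Sub-lemma 3.9]. If $E$ has Tor-amplitude $\le0$, then $E^\vee$ is connective and $\mathbb V(E)=\operatorname{Spec}\operatorname{Sym}_AE^\vee$.

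Open substacks and fibre products of algebraic stacks are algebraic. If $Z$ is algebraic and every base change of $Y\to Z$ to an affine scheme is geometric and locally of finite presentation, then $Y$ is algebraic [HAG, §1.3].

**(F2) Semicontinuity.** A perfect $A$-module $E$ has *Tor-amplitude* in an interval $I$ if $M\otimes_AE$ lies in degrees $I$ for every discrete $M$. This is an open condition on $\operatorname{Spec}A$, as is the condition $E=0$ [SAG, Proposition 6.1.4.5]. Tor-amplitude $\ge n$ is equivalent to lying in degrees $\ge n$.

**(F3) Convex sets.** On a nonempty convex open subset of a Euclidean space, $M\mapsto\underline M$ is fully faithful, and every locally constant sheaf is constant. For discrete modules this expresses that the set is acyclic and simply connected. The general case follows from the hypercohomology spectral sequence, which converges because the cohomological dimension is finite. In particular, constant sheaves on such a set are closed under fibres and extensions.

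**(F4) Triangulation.** A compact subanalytic (respectively semialgebraic) set has a finite triangulation in which finitely many given subanalytic (respectively semialgebraic) subsets are unions of open simplices. See [KS, Proposition 8.2.5] and [BCR, Theorem 9.2.1].

## 3. Three lemmas

For a simplicial set $K$, let $\mathbf{Perf}^K$ be the stack $A\mapsto\operatorname{Fun}(K,\mathrm{Perf}_A)^{\simeq}$.

**Lemma 1.** *Let $K$ be a finite simplicial set, for instance the nerve of a finite poset. Let $F,G\colon K\to\mathrm{Perf}_A$.*

*(a) The stack $\mathbf{Perf}^K$ is algebraic.*

*(b) The module $\operatorname{Hom}(F,G)$ is perfect, and $M\otimes_A\operatorname{Hom}(F,G)\to\operatorname{Hom}(F,M\otimes_AG)$ is invertible for every $A$-module $M$. In particular $\operatorname{Hom}(F,G)$ commutes with base change.*

*(c) The stack $\operatorname{Isom}(F,G)$ is open in $\mathbb V(\operatorname{Hom}(F,G))$. The tangent complex of $\mathbf{Perf}^K$ at $F$ is $\operatorname{Hom}(F,F)[1]$.*

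*Proof.* A pushout of ∞-categories in the variable $K$ gives a fibre product of the stacks $\mathbf{Perf}^K$, and a fibre product of the mapping complexes. So the class of $K$ satisfying (a) and (b) is closed under pushouts.

This class contains $\emptyset$ and $\Delta^0$. It also contains $\Delta^1$. Indeed, the fibre of $\mathbf{Perf}^{\Delta^1}\to\mathbf{Perf}^2$ over $(E_0,E_1)$ is $\mathbb V(E_0^\vee\otimes E_1)$, and
$$\operatorname{Hom}(F,G)=\operatorname{Hom}(F_0,G_0)\times_{\operatorname{Hom}(F_0,G_1)}\operatorname{Hom}(F_1,G_1).$$
Hence it contains $\Delta^n$, which as an ∞-category is $n$ copies of $\Delta^1$ glued end to end. Attaching simplices one at a time, with induction on the dimension, gives (a) and (b) for every finite $K$.

By (b), $\mathbb V(\operatorname{Hom}(F,G))$ classifies maps $F\to G$. Such a map is invertible where its cofibres at the finitely many vertices vanish, which is open by (F2). So the loop stack $\operatorname{Isom}(F,F)$ has tangent complex $\operatorname{Hom}(F,F)$ at the identity. This is the tangent complex of $\mathbf{Perf}^K$ at $F$, shifted by $-1$. ∎

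Now let $X\subset\mathbb R^N$ be the union of an arbitrary set $S$ of open simplices of a finite simplicial complex. Order $S$ by the face relation. This gives a stratification $q\colon X\to S$ and a pullback functor $q^*$ from $\operatorname{Fun}(S,\mathrm{Mod}_A)$ to sheaves on $X$. The functor $q^*$ commutes with $M\otimes_A-$ and with base change, and $i_\sigma^*q^*F=\underline{F(\sigma)}$.

**Lemma 2.** *(a) The functor $q^*$ is an equivalence onto the $S$-constructible sheaves. We use it to identify these sheaves with diagrams.*

*(b) For such a sheaf $F$, the sheaf $i_\sigma^!F$ is constant with value $\operatorname{Hom}(i_{\sigma!}\underline A,F)=F^!(\sigma)$.*

*(c) Let $Y\subset X$ be a union of open simplices. Then $F|_Y$ is locally constant if and only if $F(\sigma)\to F(\tau)$ is invertible for all $\sigma\le\tau$ in $Y$.*

*Proof.* Let $M_{\le\tau}$ be the diagram that is constant with value $M$ on the faces of $\tau$ and zero elsewhere. It is the right Kan extension of $M$ from $\{\tau\}$. We claim that the unit map
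$$q^*M_{\le\tau}\longrightarrow i_{\tau*}\underline M \tag{2}$$
is invertible. Both sides vanish off the closure of $\tau$. At a point $x$ of the closure, the map on stalks is
$$M\to\operatorname*{colim}_D\Gamma(D\cap\tau,\underline M),$$
where $D$ runs over the open balls about $x$. Each $D\cap\tau$ is nonempty, convex, and open in the affine span of $\tau$. So (F3) proves the claim.

Next, every $S$-constructible sheaf $F$ is a finite iterated extension of sheaves $i_{\tau*}\underline M$. To see this, suppose $F$ is supported on a downward closed set $T\subset S$, and let $\tau$ be maximal in $T$. By (F3), $i_\tau^*F$ is constant. By (2) and (F3), the fibre of $F\to i_{\tau*}i_\tau^*F$ is $S$-constructible and supported on $T\smallsetminus\{\tau\}$. Now induct on $|T|$. In the same way, every diagram is a finite iterated extension of diagrams $M_{\le\tau}$.

(a) For any diagram $G$, adjunction, (F3) and (2) give
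$$\operatorname{Hom}(G,M_{\le\tau})=\operatorname{Hom}(G(\tau),M)=\operatorname{Hom}(i_\tau^*q^*G,\underline M)=\operatorname{Hom}(q^*G,q^*M_{\le\tau}).$$
So $q^*$ is fully faithful. Its image is therefore closed under extensions. It contains every $i_{\tau*}\underline M$, hence every $S$-constructible sheaf.

(b) The functor $i_\sigma^!i_{\tau*}$ is right adjoint to $i_\tau^*i_{\sigma!}$. It is therefore the identity if $\sigma=\tau$, and zero otherwise. Thus $i_\sigma^!F$ is an iterated extension of constant sheaves, so it is constant. Its value is
$$\Gamma(\sigma,i_\sigma^!F)=\operatorname{Hom}(i_{\sigma!}\underline A,F).$$
As a diagram, $i_{\sigma!}\underline A$ is the cofibre of $A_{>\sigma}\to A_{\ge\sigma}$, where these are constant diagrams extended by zero. This identifies the value with $F^!(\sigma)$.

(c) Let $\sigma\subset Y$, and let $U=q^{-1}(S_{\ge\sigma})$ be its open star. The structure maps of $F$ give a map $u\colon\underline{F(\sigma)}\to F|_U$, whose stalk on $\tau$ is $F(\sigma)\to F(\tau)$. If these maps are invertible for all $\tau\subset U\cap Y$, then $F$ is constant on $U\cap Y$. Such sets form an open cover of $Y$.

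Conversely, suppose $F|_Y$ is locally constant and $\sigma<\tau$ lie in $Y$. Restrict $u$ to a segment from a point of $\sigma$ to a point of $\tau$. The segment lies in $\sigma\cup\tau$, so the homotopy sheaves on it are constant. Since $u$ is invertible at the first endpoint, it is invertible at the second. ∎

**Lemma 3.** *Let $X\to R$ be a stratification of any space, $\phi\colon R\to P$ a map of posets, and $\mathfrak p\colon P\to\mathbb Z$ a function. A sheaf is $\mathfrak p$-perverse if and only if it is $\mathfrak p\phi$-perverse.*

*Proof.* The conditions on $i^*$ can be checked on stalks, so they agree.

Since the functors $i^!$ compose, it remains to show that a sheaf $G$ on $X_p$ lies in degrees $\le n$ exactly when its $!$-restrictions to the $R$-strata do. Let $i$ be the inclusion of a minimal $R$-stratum of $X_p$, and $j$ that of its open complement. Consider the fibre sequence
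$$i_*i^!G\to G\to j_*j^*G .$$
The property of lying in degrees $\le n$ is preserved by $j^*$, $j_*$, fibres and extensions. It is preserved and reflected by $i_*$. So $G$ has this property if and only if $i^!G$ and $j^*G=j^!G$ do. Induct on the number of strata. ∎

## 4. Proof of Theorem A

**Step 1: triangulate.** We claim that $X$ is homeomorphic to a union of open simplices of a finite complex, each contained in one stratum. In the compact subanalytic case this is (F4).

In the algebraic case, cover $X$ by finitely many affine opens $X_1,\dots,X_r$. View each as a closed algebraic subset of $\mathbb R^n\subset\mathbb S^n=\mathbb R^n\cup\{\infty\}$. Define $c_j\colon X\to\mathbb S^n$ to be the inclusion on $X_j$ and $\infty$ elsewhere. This map is continuous, because compact subsets of $X_j$ are closed in the Hausdorff space $X$.

The product $c\colon X\to(\mathbb S^n)^r$ is an embedding. Indeed, the preimage of the open set where the $j$-th coordinate is finite is $X_j$, and that coordinate embeds $X_j$. The map $c$ is semialgebraic on each chart, so the images of the strata are semialgebraic. Now apply (F4) to $(\mathbb S^n)^r$. (This embedding is an easy case of Robson's theorem [R].)

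Let $S$ be the poset of simplices in $X$. The stratification factors as $X\to S\to P$.

**Step 2: constructible sheaves.** Every $P$-constructible sheaf is $S$-constructible. By Lemma 2(a) and (c), $\mathbf{Cons}_P(X)$ is the subfunctor of $\mathbf{Perf}^S$ defined by (C). This condition asks that finitely many perfect complexes vanish, so it is open by (F2). Lemma 1 now shows that $\mathbf{Cons}_P(X)$ is algebraic, with the stated tangent complex.

**Step 3: openness of perversity.** Let $F\in\mathbf{Cons}_P(X)(A)$. By Lemmas 2(b) and 1(b), the module $F^!(\sigma)$ is perfect, commutes with base change, and satisfies
$$(M\otimes_AF)^!(\sigma)=M\otimes_AF^!(\sigma).$$
By Lemmas 3 and 2(b), $M\otimes_AF$ is therefore perverse if and only if, for all $\sigma$,

- $M\otimes_AF(\sigma)$ lies in degrees $\ge\mathfrak p(\sigma)$, and
- $M\otimes_AF^!(\sigma)$ lies in degrees $\le\mathfrak p(\sigma)$.

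Requiring this for all discrete $M$ is exactly condition (P). By (F2), it defines an open substack.

**Step 4: the diagonal.** Let $F,G$ be flat families over $A$, and let $M$ be discrete. The sheaf $F$ is a finite iterated extension of the sheaves $i_{p!}i_p^*F$. So
$$M\otimes_A\operatorname{Hom}(F,G)=\operatorname{Hom}(F,M\otimes_AG)$$
is a finite iterated extension of the modules $\operatorname{Hom}\big(i_p^*F,\,i_p^!(M\otimes_AG)\big)$. The first argument lies in degrees $\ge\mathfrak p(p)$ and the second in degrees $\le\mathfrak p(p)$. So these modules lie in degrees $\le0$.

Thus $\operatorname{Hom}(F,G)$ has Tor-amplitude $\le0$. By Lemma 1(c) and (F1), $\operatorname{Isom}(F,G)$ is open in an affine derived scheme. So ${}^{\mathfrak p}\mathbf{Perv}_P(X)$ is an algebraic stack whose diagonal is representable by derived schemes. It is therefore 1-Artin. ∎

## 5. Proof of Theorem B

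Any two stratifications of the given kind have a common refinement, indexed by the product poset. Suppose $Q$ refines $P$, and triangulate compatibly with $Q$. By Step 2, both $\mathbf{Cons}_P(X)$ and $\mathbf{Cons}_Q(X)$ are open in $\mathbf{Perf}^S$. So the first is open in the second.

Thus $\mathbf{Cons}(X)$ is a filtered union of algebraic stacks along open immersions. It is a stack, since coverings of an affine scheme may be taken finite. The $\mathbf{Cons}_P(X)$ form an open cover of it, so it is algebraic.

Let $F$ be $P$-constructible, and triangulate compatibly with $P$. For a point $x$ of a $d$-simplex $\sigma$, Lemma 2(b) gives
$$x^*F=F(\sigma),\qquad x^!F\simeq F^!(\sigma)[-d].$$
Hence $\Sigma_n$ and $\Sigma_n^!$ are unions of simplices. Perversity of $F$ for the function $\sigma\mapsto m(\dim\sigma)$ means that

- $n\ge m(d)$ whenever $\Sigma_n$ contains a $d$-simplex, and
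- $n\le m(d)-d$ whenever $\Sigma^!_n$ contains a $d$-simplex.

By the monotonicity assumptions on $m$, it suffices in each case to check the largest such $d$. That is condition (1).

Apply this to $M\otimes_AF$ for every discrete $M$. It shows that the flat families of $m$-perverse sheaves in $\mathbf{Cons}_P(X)$ form the substack
$$\mathbf{Cons}_P(X)\cap{}^{m\circ\dim}\mathbf{Perv}_S(X).$$
Steps 3 and 4, applied to $(X,S)$, show that this substack is open and 1-Artin. Taking the union over $P$ proves the theorem. ∎

**Remark.** Varieties were taken to be separated. For a non-separated variety, choose a finite affine cover. Each of our stacks is the finite limit of the corresponding stacks on the intersections, which are separated. All the conclusions pass to finite limits.

## 6. Complement: the abstract form

The proofs of Theorems A and B are complete. In [HPT, §4] there are also versions whose hypotheses concern the exit-path ∞-category $\operatorname{Exit}(X)$. Our method proves these too. Because of the form of the hypotheses, this section uses the exodromy theorem.

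**Proposition C.** *Lemma 1 holds for every compact ∞-category $\mathcal C$.*

When $\mathcal C$ is the exit-path ∞-category, exodromy turns this into the general representability statement of [HPT, §4.1].

*Proof.* The ∞-category $\mathcal C$ is the filtered colimit of its finite simplicial subsets. Being compact, it is a retract of one of them, say $K$. Statement (b) passes to retracts. Also, $\mathcal C$ has finitely many objects up to isomorphism. So, as before, each $\operatorname{Isom}(F,G)$ is open in $\mathbb V(\operatorname{Hom}(F,G))$.

We have maps $s\colon\mathbf{Perf}^{\mathcal C}\to\mathbf{Perf}^K$ and $t\colon\mathbf{Perf}^K\to\mathbf{Perf}^{\mathcal C}$ with $ts=\mathrm{id}$. A lift of $z\in\mathbf{Perf}^K(A)$ along $s$ is a pair $(y,\alpha\colon sy\simeq z)$, and $t\alpha$ identifies $y$ with $tz$. So the base change of $s$ along $z$ is the fibre over the identity of
$$t\colon\operatorname{Isom}(stz,z)\to\operatorname{Isom}(tz,tz).$$
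This fibre is geometric and locally of finite presentation over $A$. Now (F1) gives (a), and the tangent complex is computed as before. ∎

Recall that $X\to R$ is *conical* if each $x\in X_r$ has a stratified open neighbourhood $Z\times C(L)$, where $L$ is stratified by $R_{>r}$. Assume that each stratum has a basis of weakly contractible open sets. The exodromy theorem [PT, Theorem 5.4.1 and §6], extending [HA, Theorem A.9.3], identifies $R$-constructible sheaves with $\operatorname{Fun}(\operatorname{Exit}(X),\mathrm{Mod}_A)$. The identification is compatible with change of coefficients and with pullback along stratified maps of such spaces.

**Theorem D** ([HPT, §4.2]). *Let $X\to R$ be as above, and suppose $X$ has a basis of open sets $U$ with $\operatorname{Exit}(U)$ compact. Let $R\to P$ be a map of posets and $\mathfrak p\colon P\to\mathbb Z$ a function. Then $\mathbf{Cons}_P(X)$ and ${}^{\mathfrak p}\mathbf{Perv}_P(X)$ satisfy flat hyperdescent. If $\operatorname{Exit}(X)$ is also compact, all the conclusions of Theorem A hold.*

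*Proof.* Fix $x\in X_r$ and a neighbourhood $Z\times C(L)$. By a *chart* we mean $W\times C_\varepsilon(L)$, where $W\subset Z$ is open and weakly contractible and $C_\varepsilon(L)$ is the cone of radius $\varepsilon$. Charts form a neighbourhood basis at every point of $Z$. We have
$$\operatorname{Exit}(W\times C_\varepsilon(L))=\operatorname{Sing}(W)\times\operatorname{Exit}(C_\varepsilon(L)),$$
and inclusions of cones are stratified homotopy equivalences. So every inclusion of charts induces an equivalence on $\operatorname{Exit}$.

Let $F$ be $R$-constructible with perfect stalks. We prove the analogues of Lemma 2(b) and (c).

*The sheaf $H=i_r^!F$.* For every open $U\subset X$ we have
$$H(U\cap X_r)=\operatorname{Hom}_U(i_{r!}\underline A,F),$$
which is a mapping complex of diagrams on $\operatorname{Exit}(U)$. Hence $H(W)\to H(W')$ is invertible for weakly contractible open sets $W'\subset W\subset Z$. It follows that $H(W)\to H_w$ is invertible for all $w\in W$. So $H$ is locally constant.

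Inside a chart $W\times C_\varepsilon(L)$ containing $x$, choose an open $U\ni x$ with $\operatorname{Exit}(U)$ compact. The maps
$$H(W)\to H(U\cap X_r)\to H_x$$
exhibit $H_x$ as a retract of $\operatorname{Hom}_U(i_{r!}\underline A,F)$, naturally in the constructible sheaf $F$. By Proposition C, $H_x$ is perfect, and its formation commutes with $M\otimes_A-$ and with base change.

*The sheaf $F$ is $P$-constructible if and only if it inverts every exit path contained in a $P$-stratum.* If $F$ is $P$-constructible, its pullback along such a path is constant, so the path is inverted.

For the converse, let $x\in X_p$ and let $V$ be a chart containing $x$. The map $\underline{\Gamma(V,F)}\to F|_V$ is invertible at $x$, because shrinking the chart does not change $\Gamma(V,F)$. Every point of $V\cap X_p$ is reached from $x$ by an exit path in $V\cap X_p$. So the map is invertible on all of $V\cap X_p$, and $F$ is constant there.

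*Conclusion.* As in Steps 2 and 3, our two functors are now intersections of open subfunctors of $\mathbf{Perf}^{\operatorname{Exit}(X)}$. There is one condition for each exit path in a $P$-stratum, and, for perversity, two for each point of $X$. This gives flat hyperdescent.

If $\operatorname{Exit}(X)$ is compact, it is a retract of a finite simplicial set $K$. Every object is then isomorphic to the image of a vertex, that is, joined to it by a path in one $R$-stratum. Since $i_r^*F$ and $i_r^!F$ are locally constant, the conditions at these finitely many points suffice.

Likewise, every arrow is isomorphic to a composite of images of edges of $K$. If the composite lies over a single element of $P$, so does each factor. So finitely many conditions on paths suffice.

Both functors are therefore open in $\mathbf{Perf}^{\operatorname{Exit}(X)}$. Proposition C and Step 4 finish the proof. ∎
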